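\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{R})}
\newcommand{\MF}{MF}
\newcommand{\PMF}{PMF}
\newcommand{\acts}{\curvearrowright}

\title{The Mapping Class Group Has Stable Type $III_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gekhtman's theorem that the mapping class group acts on projective measured foliations with stable type $III_\lambda$ for some $\lambda>0$. The proof also shows that $\lambda=1$ and that the action is weakly mixing. It consists in averaging a pseudometric against the Masur--Veech measure and applying the triangle inequality to three vectors in the plane.
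\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of Results}

Suppose a countable group $G$ acts on a probability space $(X,\nu)$, preserving null sets. Write
$$\rho(g,b)=\frac{d\nu\circ g}{d\nu}(b),\qquad\text{so that}\qquad \nu(gA)=\int_A\rho(g,b)\,d\nu(b).$$
The ratio set records the values of $\rho$ that can be seen inside every set of positive measure.

\begin{defn}[Ratio Set]
The ratio set $RS(G\acts X)$ consists of those $r\in[0,\infty]$ with the following property: for each $A\subset X$ of positive measure and each neighborhood $J$ of $r$ in $[0,\infty]$, there is $g\neq e$ with
$$\nu\{b\in A:\ gb\in A,\ \rho(g,b)\in J\}>0.$$
\end{defn}

It is immediate that this set is closed. Bowen and Nevo \cite{BN} introduced a version which is insensitive to products with probability measure preserving (pmp) actions.

\begin{defn}[Stable Ratio Set]
The stable ratio set is
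$$SRS(G\acts X)=\bigcap RS\big(G\acts (X\times Y,\nu\times\kappa)\big),$$
where $G\acts(Y,\kappa)$ runs over all pmp actions.
\end{defn}

A nonatomic ergodic action has one of the following ratio sets \cite{FM}:
\begin{itemize}
\item $\{1\}$, in type $II$;
\item $\{0,1,\infty\}$, in type $III_0$;
\item $\{0,\infty\}\cup\lambda^{\mathbb Z}$ with $0<\lambda<1$, in type $III_\lambda$;
\item $[0,\infty]$, in type $III_1$.
\end{itemize}
An action is \emph{weakly mixing} if its product with every ergodic pmp action is ergodic. Its \emph{stable type} is then read off from the same list, with $SRS$ in place of $RS$.

Stable type enters the pointwise ergodic theorems of \cite{BN} as a hypothesis. Bowen and Nevo showed there that an irreducible lattice in a connected semisimple Lie group, with trivial center and no compact factors, acts on the Furstenberg boundary with stable type $III_1$. For a hyperbolic group acting on its boundary with a Patterson--Sullivan measure, Bowen \cite{B} showed that weak mixing implies stable type $III_\lambda$ for some $\lambda\in(0,1]$.

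Now let $S$ be a closed oriented surface of genus at least $2$, and let $\nu$ be the Thurston measure on the sphere $\PMF$ of projective measured foliations on $S$. The main theorem of Gekhtman's paper \cite{Ge} is that $\Mod(S)\acts(\PMF,\nu)$ has stable type $III_\lambda$ for some $\lambda>0$. We prove it in the following sharper form.

\begin{thm}\label{main}
The action $\Mod(S)\acts(\PMF,\nu)$ is weakly mixing, and its stable ratio set is $[0,\infty]$. Thus it has stable type $III_1$.
\end{thm}

Section 2 and the first half of Section 3 reduce this to a statement about the space $\MF$ of nonzero measured foliations, with its invariant Thurston measure $m$.

\begin{thm}\label{product}
Let $\Mod(S)\acts(Y,\kappa)$ be a pmp action. Every invariant measurable set $W\subset\MF\times Y$ agrees, up to an $m\times\kappa$-null set, with $\MF\times Y_0$ for some $Y_0\subset Y$.
\end{thm}

Theorem \ref{product} is proved in Sections 4 and 5. Informally, a quadratic differential has a measured foliation for each nonzero vector of $\R^2$. Comparing the slices of $W$ over two of these foliations, and averaging over moduli space, gives a pseudometric on $\R^2\setminus\{0\}$. The distance between two independent vectors depends only on their determinant, and is small when the determinant is small. This forces the distance between the two coordinate vectors to vanish. So the vertical and horizontal foliations of almost every differential see the same slice of $W$. As these two foliations vary independently, the slice is constant.

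\subsection{Relation to earlier work}
The proof in \cite{Ge} follows the hyperbolic group approach of \cite{B}. It extends Bowen's criterion to relatively admissible families, and builds such a family from a shadow lemma, recurrence estimates, the lattice point count of \cite{ABEM}, and the hyperbolicity results of \cite{DDM} and \cite{Ra}. None of these is used here. Beyond the basic properties of $\MF$, we need only two classical facts, Theorems \ref{pairs} and \ref{MV}, which are also background to \cite{Ge}. We do not assume ergodicity or mixing of any flow, or that typical foliations are uniquely ergodic.

The closest precedents for our argument are the lattice case in \cite{BN} and the work of Masur \cite{Mas85}, who proved Theorem \ref{product} for $Y$ a point by way of the horocycle flow. Forni and Goldman \cite{FG} combined Teichm\"uller dynamics with pmp actions of $\Mod(S)$ to obtain mixing flows. The determinant argument is a form of the Mautner phenomenon for $\SL$ \cite{Mau,Mo}; see also \cite{BM}. Treating an invariant set through an invariant pseudometric is the point of view of metric ergodicity, as in \cite{BF}. Our contribution is to observe that these ideas give the stable type directly. We are not aware of an earlier determination of $\lambda$.

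\section{A Criterion for Stable Type $III_1$}

Let $G\acts(X,\nu)$ be as in the introduction, and assume that $\rho$ is positive and satisfies the cocycle identity everywhere, as it will in our application. The \emph{Maharam extension} is the space $\widetilde X=X\times(0,\infty)$ with the action
$$g(b,s)=\big(gb,\ s/\rho(g,b)\big),$$
which preserves $d\nu\,ds$. The next proposition is the standard link between this extension and the ratio set. We include the proof.

\begin{prop}\label{criterion}
Suppose that, for every pmp action $G\acts(Y,\kappa)$, each invariant measurable subset of $\widetilde X\times Y$ has the form $\widetilde X\times Y_0$ up to a null set. Then $G\acts X$ is weakly mixing and $SRS(G\acts X)=[0,\infty]$.
\end{prop}

\begin{proof}
Fix a pmp action $G\acts(Y,\kappa)$. An invariant set $B\subset X\times Y$ has invariant preimage in $\widetilde X\times Y$. So $B=X\times Y_0$ up to a null set, and $Y_0$ is then invariant up to null sets. If $Y$ is ergodic, $B$ is therefore null or conull. This proves weak mixing.

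Now let $Y$ be arbitrary. The Radon--Nikodym derivative of $g$ at $(b,y)\in X\times Y$ is $\rho(g,b)$. Take $A\subset X\times Y$ of positive measure, $r\in(0,\infty)\setminus\{1\}$, and $c>1$ so close to $1$ that $1\notin[r/c,rc]$. Put
\begin{align*}
U&=\{(b,s,y):\ (b,y)\in A,\ 1\le s\le c\},\\
V&=\{(b,s,y):\ (b,y)\in A,\ 1\le rs\le c\}.
\end{align*}
The set $\bigcup_{g\in G} gU$ is invariant, so up to a null set membership in it does not depend on $s$. It contains $U$, and hence almost all of $V$. Thus $U\cap g^{-1}V$ has positive measure for some $g$.

For $(b,s,y)\in U\cap g^{-1}V$, both $(b,y)$ and $(gb,gy)$ lie in $A$, and both $s$ and $rs/\rho(g,b)$ lie in $[1,c]$. By Fubini's theorem,
$$(\nu\times\kappa)\{(b,y)\in A:\ (gb,gy)\in A,\ \rho(g,b)\in[r/c,rc]\}>0.$$
Moreover $g\ne e$, since $\rho(e,b)=1$. As $c$ can be taken arbitrarily close to $1$, we get $r\in RS(G\acts X\times Y)$. The ratio set is closed, so it is all of $[0,\infty]$.
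\end{proof}

\section{Background on Measured Foliations and Quadratic Differentials}

From now on $G=\Mod(S)$ and $h=6\,\mathrm{genus}(S)-6$. The space $\MF$ is homeomorphic to $\R^h\setminus\{0\}$ \cite{FLP}, and in particular is connected. The Thurston measure $m$ is locally finite and $G$-invariant, is positive on nonempty open sets, and satisfies $m(tE)=t^hm(E)$ for $t>0$.

Fix a point $o$ of Teichm\"uller space and set $N(\xi)=\mathrm{Ext}_o(\xi)^{h/2}$, where $\mathrm{Ext}$ is extremal length. The function $N$ is continuous, positive, and homogeneous of degree $h$. The Thurston measure on $\PMF$ is defined by
$$\nu(A)=m\{\xi:\ [\xi]\in A,\ N(\xi)\le1\},$$
and we scale $m$ so that $\nu$ has total mass one.

By homogeneity, $m\{\xi: [\xi]\in A,\ N(\xi)\le s\}=s\,\nu(A)$. So the coordinates $(b,s)=([\xi],N(\xi))$ identify $(\MF,m)$ with $(\PMF\times(0,\infty),\,d\nu\,ds)$. In these coordinates $g$ acts by
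$$(b,s)\mapsto(gb,s/\rho(g,b)),\qquad\text{where}\quad \rho(g,[\xi])=N(\xi)/N(g\xi).$$
This $\rho$ is the Radon--Nikodym cocycle, because invariance of $m$ gives
$$\nu(gA)=m\{(b,s):\ b\in A,\ s/\rho(g,b)\le 1\}=\int_A\rho(g,b)\,d\nu(b).$$
Hence \emph{$(\MF,m)$ is the Maharam extension of $(\PMF,\nu)$}.

Let $Q$ be the space of nonzero marked holomorphic quadratic differentials on $S$, of arbitrary area. The group $G$ acts on $Q$ properly discontinuously. Away from its zeros, a differential $q$ has flat charts $z=x+iy$ with transition maps $z\mapsto\pm z+\mathrm{const}$. Applying matrices to the column vector $(x,y)^T$ defines a continuous action of $\SL$ on $Q$, which preserves area and commutes with $G$.

For a nonzero row vector $v=(v_1,v_2)$, let $q^v\in\MF$ be the foliation with transverse measure $|v_1\,dx+v_2\,dy|$. It depends continuously on $(q,v)$, and the definitions give
\begin{equation}\label{equiv}
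(gq)^v=g\,q^v,\qquad (Mq)^v=q^{vM}\qquad(g\in G,\ M\in\SL).
\end{equation}
The vectors $e_1=(1,0)$ and $e_2=(0,1)$ yield the vertical and horizontal foliations of $q$.

We quote two results. The first is due to Hubbard--Masur \cite{HM} and Gardiner--Masur \cite{GM}.

\begin{thm}\label{pairs}
The map $q\mapsto(q^{e_1},q^{e_2})$ is a homeomorphism from $Q$ onto an open set $O\subset\MF\times\MF$. Every element of $\MF$ is the first coordinate of a point of $O$.
\end{thm}

The second describes the measure of Masur \cite{Mas82} and Veech \cite{V}.

\begin{thm}\label{MV}
There is an $\SL$-invariant Borel probability measure $\mu$ on $Q/G$ such that a Borel set is $\mu$-null exactly when its preimage in $Q\cong O$ is $m\times m$-null.
\end{thm}

This is usually stated on the unit area locus $Q^1/G$, where the Masur--Veech measure is finite and $\SL$-invariant; see \cite[\S2.1]{ABEM}. To get our form, use the area $a$ to write $Q/G=(Q^1/G)\times(0,\infty)$, and let $\mu$ be the product of the normalized Masur--Veech measure with $e^{-a}\,da$. The assertion about null sets holds because the Masur--Veech measure on $Q$ is a constant multiple of $m\times m$ \cite[Lemma 4.3]{Mir}. All of these facts are collected in \cite[\S2]{AH}.

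\section{Construction of an Invariant Pseudometric}

Fix a pmp action $G\acts(Y,\kappa)$ and an invariant measurable set $W\subset\MF\times Y$. Since $G$ is countable, after changing $W$ by a null set we may assume that it belongs to the product $\sigma$-algebra and is exactly invariant. Define
$$W_\xi=\{y\in Y:(\xi,y)\in W\},\qquad d(\xi,\eta)=\kappa(W_\xi\,\triangle\, W_\eta).$$
Then $d$ is a Borel pseudometric on $\MF$, bounded by $1$. It is $G$-invariant, because $W_{g\xi}=gW_\xi$ and $G$ preserves $\kappa$. By \eqref{equiv}, the function $q\mapsto d(q^v,q^w)$ descends to $Q/G$, and so
$$D(v,w)=\int_{Q/G}d(q^v,q^w)\,d\mu(q)$$
defines a pseudometric on $\R^2\setminus\{0\}$. Write $\det(v,w)$ for the determinant of the matrix with rows $v$ and $w$, and put $\varphi(\epsilon)=D(e_1,\epsilon e_2)$ for $\epsilon\neq0$.

We need two properties of $D$, whose proofs occupy Section 5.

\begin{prop}\label{det}
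If $\det(v,w)=\epsilon\ne0$, then $D(v,w)=\varphi(\epsilon)$.
\end{prop}

\begin{prop}\label{small}
We have $\varphi(\epsilon)\to0$ as $\epsilon\to0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{product}]
The vector $u=(-\epsilon,\epsilon)$ satisfies $\det(e_1,u)=\det(e_2,u)=\epsilon$. By Proposition \ref{det},
$$D(e_1,e_2)\le D(e_1,u)+D(e_2,u)=2\varphi(\epsilon).$$
Proposition \ref{small} now gives $D(e_1,e_2)=0$. By Theorem \ref{MV}, this means that
$$d(\xi,\eta)=0\qquad\text{for $m\times m$-almost every }(\xi,\eta)\in O.$$

By Theorem \ref{pairs}, each point of $\MF$ has an open neighborhood $U$ such that $U\times V\subset O$ for some nonempty open $V$. Since $m(V)>0$, Fubini's theorem provides $\eta\in V$ with $d(\xi,\eta)=0$ for almost every $\xi\in U$. In other words, the class of $W_\xi$ modulo $\kappa$-null sets takes a single value almost everywhere on $U$.

Two such neighborhoods that meet do so in positive measure, so they have the same value. As $\MF$ is connected, all of them have the same value, represented by a set $Y_0\subset Y$. Countably many of them cover $\MF$, so $\kappa(W_\xi\triangle Y_0)=0$ for almost every $\xi$. Thus $W=\MF\times Y_0$ up to a null set.
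\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Maharam extension of $(\PMF,\nu)$ is $(\MF,m)$, so Theorem \ref{product} is exactly the hypothesis of Proposition \ref{criterion}.
\end{proof}

\section{Proofs of the Propositions of Section 4}

\begin{proof}[Proof of Proposition \ref{det}]
The matrix $M$ with rows $v$ and $w/\epsilon$ lies in $\SL$, and $v=e_1M$, $w=\epsilon e_2M$. By \eqref{equiv} and the $\SL$-invariance of $\mu$,
\[
D(v,w)=\int_{Q/G}d\big((Mq)^{e_1},(Mq)^{\epsilon e_2}\big)\,d\mu(q)=D(e_1,\epsilon e_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
For $q\in Q$ and $y\in Y$, let $f_{q,y}(t)=1_W(q^{(1,t)},y)$, a bounded Borel function of $t\in\R$. By Fubini's theorem,
\begin{align*}
I_\epsilon(q)&:=\int_0^1d\big(q^{(1,t)},q^{(1,t+\epsilon)}\big)\,dt\\
&\phantom{:}=\int_Y\int_0^1|f_{q,y}(t+\epsilon)-f_{q,y}(t)|\,dt\,d\kappa(y).
\end{align*}
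Translation is continuous in $L^1_{\mathrm{loc}}(\R)$, so for every $q$ and $y$ the inner integral on the second line tends to $0$ with $\epsilon$. Bounded convergence gives $I_\epsilon(q)\to0$ for every $q$.

The vectors $(1,t)$ and $(1,t+\epsilon)$ have determinant $\epsilon$ for all $t$. Proposition \ref{det} and Fubini's theorem therefore give
$$\varphi(\epsilon)=\int_0^1D\big((1,t),(1,t+\epsilon)\big)\,dt=\int_{Q/G}I_\epsilon(q)\,d\mu(q).$$
Since $0\le I_\epsilon\le1$ and $\mu$ is finite, the right side tends to $0$ by bounded convergence.
\end{proof}

\end{document}
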